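\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Fthree}{\mathrm{F}_3}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\dist}{dist}

\title{Linear groups can have asymptotic cut-points at some scales only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every positive characteristic, a finitely presented linear group which has one asymptotic cone with cut-points and another without. This group has neither linear divergence nor Morse geodesics.
\end{abstract}

\maketitle

Many familiar groups obey a sharp alternative. Either none of their asymptotic cones has a cut-point, as for uniform lattices of higher rank, or they contain a Morse element, and then all their asymptotic cones have cut-points. The purpose of this note is to show that linearity does not force this alternative, even for finitely presented groups.

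\begin{thm}\label{thm:main}
For every prime $p$, there is a finitely presented group $G$, linear over a field of characteristic $p$, which has an asymptotic cone with cut-points and an asymptotic cone without cut-points.
\end{thm}

By \cite[Propositions~1.1 and~3.24]{DMS}, the first cone shows that the divergence of $G$ is not linear, while the second shows that $G$ contains no bi-infinite Morse quasi-geodesic. Thus \textbf{weak rank rigidity}, the dichotomy between linear divergence and the existence of a Morse element, fails for finitely presented linear groups. Dru\c{t}u--Spriano--Zbinden \cite{DSZ} have recently established this dichotomy under a mild non-positive curvature assumption, which covers CAT(0) groups, Helly groups, hierarchically hyperbolic groups and groups dividing convex cones.

Dru\c{t}u and Sapir \cite[Problem~1.17]{DS} asked whether the absence of cut-points in one asymptotic cone of a finitely generated group implies their absence in all cones. Infinitely presented counterexamples were given by Olshanskii--Osin--Sapir \cite{OOS}, and a finitely presented one by Osin--Ould Houcine \cite{OOH}. The latter group has elements of every prime order, so it is not linear. As far as we know, the problem had remained open for linear groups, with or without finite presentability.

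We take from \cite{OOS, OOH} the idea of a torsion centre which is visible only at sparse scales. In \cite{OOH}, finite presentability comes from the centre-preserving Higman embedding of \cite{Ould}, which gives no control on linearity. Our main task is to replace it by a construction which stays within linear groups. This is achieved in Theorem~\ref{thm:centre} below. Theorem~\ref{thm:main} is then deduced, in a more precise form, as Theorem~\ref{thm:cones}.

\medskip
We fix a prime $p$ once and for all, and write $U = \la u \mid u^p \ra$ and $[g,h] = ghg\inv h\inv$. A group is of \textbf{type $\Fthree$} if it has a classifying space with finite $3$-skeleton. We refer to \cite{DS} for background on asymptotic cones.

\subsection*{A remark on the characteristic}

Positive characteristic is essential to the method. A finitely generated linear group in characteristic zero is virtually torsion-free by Selberg's lemma. If its centre is infinite, then the centre contains a copy of $\ZZ$. Unless the group is virtually cyclic, none of its asymptotic cones has a cut-point in that case \cite[\S6]{DS}. We do not know whether Theorem~\ref{thm:main} has an analogue in characteristic zero.

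\subsection*{Closed subgroups and linear amalgams}

Call a finitely generated group \textbf{admissible} if it is virtually torsion-free and linear over a field of characteristic $p$. Finite groups and $\ZZ$ are admissible. Admissibility passes to direct products, to finitely generated subgroups and to overgroups of finite index.

We call a subgroup $C$ of an admissible group $L$ \textbf{closed} if it is the equalizer of two homomorphisms from $L$ to an admissible group. Retracts are closed, and in particular so is the trivial subgroup. Finite intersections and preimages of closed subgroups are closed. Hence a closed subgroup of a retract of $L$ is closed in $L$.

The next lemma uses a generic transvection, in the tradition of Shalen \cite{Shalen}. Closely related linearity criteria for doubles are due to Douba--Tsouvalas \cite{DT}.

\begin{lem}\label{lem:linear}
Let $C$ be a closed subgroup of an admissible group $L$. Then $L *_C (C \times U)$ and $L *_C (C \times \ZZ)$ are admissible.
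\end{lem}

\begin{proof}
We may assume that $C \neq L$. Let $C$ be the equalizer of $\phi, \psi \colon L \to M$, where $M \leq \GL_n(k_0)$ is admissible. Let $M_0$ be a torsion-free normal subgroup of finite index in $M$. Set $\delta(g) = \phi(g)\psi(g)\inv$ and $k = k_0(\tau)$, and define $f \colon L \to k$ by
$$
f(g) = \begin{cases} \det(\tau - \delta(g)) - (\tau-1)^n & \text{if } \delta(g) \in M_0,\\ 1 & \text{otherwise.} \end{cases}
$$
For $c, c' \in C$, the element $\delta(cgc')$ is conjugate to $\delta(g)$ in $M$. Thus $f$ is left and right $C$-invariant. Unipotent matrices have finite order in characteristic $p$, so $f(g) = 0$ if and only if $\delta(g)=1$, that is, $g \in C$.

The functions $L \to k$ whose right translates span a finite-dimensional space form an algebra. This algebra contains the entries of $\phi(g)$ and of $\psi(g)\inv$, as well as all functions factoring through a finite quotient. Hence it contains $f$. Let $V$ be the span of the right translates of $f$, with the action $(g v)(h) = v(hg)$. The endomorphism $\nu \colon v \mapsto v(1) f$ of $V$ is non-zero. It commutes with $C$, since $C$ fixes $f$ and every $v \in V$ is left $C$-invariant. Moreover
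$$\nu g \nu = f(g)\, \nu \qquad (g \in L),$$
and in particular $\nu^2 = 0$. Therefore $u \mapsto 1 + \lambda \nu$, where $\lambda$ is a new indeterminate, extends the action of $L$ to a representation of $L' = L *_C (C \times U)$ on $V \otimes k(\lambda)$.

Any element of $L' \setminus L$ can be written $g_0 u^{m_1} g_1 \cdots u^{m_r} g_r$, with $r \geq 1$, with all $m_i$ prime to $p$ and with $g_1, \dots, g_{r-1} \notin C$. The coefficient of $\lambda^r$ in its image is
$$m_1 \cdots m_r\, f(g_1) \cdots f(g_{r-1})\; g_0 \nu g_r \neq 0.$$
So the kernel of the representation is contained in $L$, and meets the kernel of the retraction $L' \to L$ trivially. This proves that $L'$ is linear in characteristic $p$. The natural map $L' \to L \times U$ is injective on both factors of the amalgam, hence on every finite subgroup. It follows that $L'$ is virtually torsion-free.

Finally, $C$ is closed in $L'$ because $L$ is a retract of $L'$. Repeating the argument, we see that $L *_C (C \times (U * U))$ is admissible. This group contains $L *_C (C \times \ZZ)$.
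\end{proof}

A right-angled Artin group is obtained from the trivial group by repeatedly forming $L *_C (C \times \ZZ)$ over retracts $C$, so it is admissible (compare \cite{BN}). This gives the following form of the Rips construction.

\begin{lem}\label{lem:Rips}
Let $Q$ be a finitely presented group, let $\Phi$ be a free group of finite rank and let $\pi \colon \Phi \to Q$ be a homomorphism. Then $\Phi$ is a retract of a finitely presented admissible group $B$ such that $\pi$ extends to an epimorphism $B \to Q$ with finitely generated kernel.
\end{lem}

\begin{proof}
By \cite{Rips}, there is an epimorphism $q \colon \Gamma \to Q$ with finitely generated kernel, where $\Gamma$ has a finite $C'(1/6)$ presentation. The group $\Gamma$ is hyperbolic and acts geometrically on a CAT(0) cube complex \cite{Wise}. Hence it virtually embeds in a finitely generated right-angled Artin group \cite{Agol, HW}, and is admissible.

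Lift $\pi$ to $\alpha \colon \Phi \to \Gamma$. Take $B = \Gamma \times \Phi$, embed $\Phi$ in $B$ by $f \mapsto (\alpha(f), f)$, and map $B$ to $Q$ by $(\gamma, f) \mapsto q(\gamma)$.
\end{proof}

\subsection*{Embedding into groups of type $\Fthree$}

We claim no novelty for the next statement; see Bartholdi--Mikhailov \cite{BM} for embedding theorems with finiteness properties in all dimensions. We include a proof of the case that we need. The use of commuting copies of a group and of their diagonal goes back to Baumslag--Dyer--Heller \cite{BDH}.

\begin{lem}\label{lem:F3}
Every finitely generated recursively presented group embeds in a group of type $\Fthree$.
\end{lem}

\begin{proof}
We first construct a finite set of \emph{points}, with a distinguished point $v_0$, and a set of ordered \emph{triples} of distinct points, having two properties.
\begin{enumerate}
\item[(a)] The bipartite incidence graph of points and triples has girth at least $12$.
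\item[(b)] If elements $s_v$ of an abelian group satisfy $s_a = s_b + s_c$ for every triple $(a,b,c)$, then $s_{v_0} = 0$.
\end{enumerate}
For a prime $q$, choose a finite $q$-group $\Sigma_q$, quotient of the free group on $x, y$, in which no non-trivial element of length at most $12$ dies. Take $\Sigma_q$ as the set of points, with triples $(g, gx, gy)$. The incidence graph covers the graph with two vertices joined by three edges labelled $1, x, y$, so (a) holds. The abelian group defined by the equations in (b) is
$$\Pi_q = \ZZ\Sigma_q / \ZZ\Sigma_q(1-x-y).$$
The ring $\FF_q\Sigma_q$ is local and $1-x-y$ has augmentation $-1$. Hence $\Pi_q = q \Pi_q$, so that $\Pi_q$ is finite of order prime to $q$. Now take these systems for $q=2$ and for all primes $q$ dividing $|\Pi_2|$, and identify their points $1 \in \Sigma_q$ to a single point $v_0$. Property (a) is preserved. Property (b) holds because the orders $|\Pi_q|$ have no common prime factor.

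By \cite{Higman}, there is a finitely presented group $\Omega$ containing all finitely generated recursively presented groups. It suffices to embed $\Omega$. Let $X$ be a finite based $2$-complex with $\pi_1 X = \Omega$. Form a finite complex $Y$ from the wedge of copies $X_v$ of $X$, one for each point $v$, as follows. For each triple $(a,b,c)$, attach a copy of $X \times X$ along $X \vee X = X_b \vee X_c$. Then attach a reduced cylinder making the inclusion of $X_a$ homotopic, relative to the base point, to the diagonal map of this copy of $X\times X$. Let $j \colon X \to Y$ be the inclusion of $X_{v_0}$. For any class in $\pi_2 X$, its images $s_v \in \pi_2 Y$ under the various inclusions satisfy the equations in (b). Thus $j$ is zero on $\pi_2$.

We claim that $j$ is injective on $\pi_1$. The group $\pi_1 Y$ is the direct limit of a simple complex of groups over the cone on the incidence graph. The cells containing the apex carry the trivial group, the points and the edges of the graph carry $\Omega$, and the triples carry $\Omega \times \Omega$. At a triple, the three edge groups are the diagonal and the two factors. Give each triangle the Euclidean shape with angles $\pi/6$ at the apex, $\pi/2$ at the point and $\pi/3$ at the triple. The links in the local developments are as follows.
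\begin{itemize}
\item At the apex, the link is the incidence graph, of girth at least $12$.
\item At a point, it is a complete bipartite graph, of girth at least $4$.
\item At a triple, it is the bipartite graph of elements of $\Omega \times \Omega$ and cosets of the three edge groups. Its girth is at least $6$, since these subgroups intersect pairwise trivially.
\end{itemize}
The complex of groups is therefore non-positively curved. Its underlying complex is simply connected, so the local groups inject in the direct limit \cite[Theorem~II.12.28]{BH}. This proves the claim.

Replace $Y$ by its $3$-skeleton, and choose a based map $h \colon Y^{(2)} \to X$ inducing an embedding $\pi_1 Y \to \Omega$. After attaching finitely many $3$-cells to $X$, we obtain a complex $X'$ such that $h$ extends to $Y \to X'$. Since $j$ is zero on $\pi_2$, it extends to $X' \to Y$. The extension is again zero on $\pi_2$, because $\pi_2 X \to \pi_2 X'$ is onto. Thus $hj \colon X' \to X'$ is injective on $\pi_1$ and zero on $\pi_2$.

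The mapping torus of a cellular approximation of $hj$ is a finite complex. Its fundamental group is an ascending HNN extension of $\Omega$. Its infinite cyclic cover is the telescope of $hj$, so its second homotopy group vanishes. A classifying space is then obtained by adding cells of dimension at least $4$.
\end{proof}

\subsection*{A closed subgroup with prescribed relations}

Let $T$ be the algebra of upper triangular $3 \times 3$ matrices over $\FF_p(t)$, and let $E_{ij}$ denote the matrix units. Let $\overline T$ be the quotient of $T$ by the one-dimensional ideal spanned by $E_{13}$. We fix a recursively enumerable set $\EE \subseteq \NN$.

\begin{lem}\label{lem:closed}
There exist a finitely presented group $H$ with an automorphism $\iota$, a finitely presented admissible group $K$, and a homomorphism $H \to K$, $h \mapsto \bar h$, with image $D$, such that the following hold.
\begin{enumerate}
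\item[(i)] The kernel of $H \to K$ is $\iota$-invariant. It is the normal closure of elements $c_e = [g_e, u]$, $e \in \EE$, where $g_e, u \in H$ and $u^p = 1$.
\item[(ii)] $D$ is closed in $K$, and $D \cap sDs\inv = 1$ for some $s \in K$.
\item[(iii)] $H$ acts on $T$ by affine maps $\xi \mapsto \lambda(h)\xi + b(h)$, with $\lambda(h)$ fixing $E_{13}$. The element $c_e$ acts as the translation by $t^e E_{13}$, and $\iota(h)$ acts by $\xi \mapsto \lambda(h)\xi - b(h)$.
\item[(iv)] $K$ acts linearly on $T$, fixing $E_{13}$, and affinely on $\overline T$. For $h \in H$, the element $\bar h$ acts on $T$ by $\lambda(h)$, and on $\overline T$ by the affine map induced by $h$.
\end{enumerate}
\end{lem}

We shall use two facts on the fibre product $P = \{(g,g') : \pi(g) = \pi'(g')\}$ of epimorphisms $\pi \colon B \to Q$ and $\pi' \colon A \to Q$. First, if $A=B$ is free and $\pi = \pi'$, then $P$ is generated by the diagonal and by the pairs $(r,1)$, where $r$ runs over any set of defining relators of $Q$. This observation is due to Mihailova. Second, if $A$ and $B$ are finitely presented, $Q$ is of type $\Fthree$ and $\ker \pi$ is finitely generated, then $P$ is finitely presented. This is the asymmetric 1-2-3 Theorem of \cite{BHMS}. The use of this type of theorem together with the Rips construction to produce finitely presented linear groups follows Bridson \cite{Bridson}.

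\begin{proof}
Let $F$ be the free group on $a, x, y$, and set
$$r_e = [a^{-e} x a^e, y], \qquad R = \la a, x, y \mid r_e \ (e \in \EE) \ra.$$
Following P.~Hall's example of a solvable group with infinitely generated centre, define $\theta \colon F \to T^\times$ by
$$\theta(a) = \mathrm{diag}(1,t,1), \qquad \theta(x) = 1 + E_{12}, \qquad \theta(y) = 1 + E_{23}.$$
Then $\theta(r_e) = 1 + t^e E_{13}$, and $\theta(f) E_{13} = E_{13} \theta(f) = E_{13}$ for all $f \in F$. In particular $\theta$ induces $\bar\theta \colon R \to \overline T{}^\times$.

\medskip\noindent\emph{Step 1: fibre products.}
By Lemma~\ref{lem:F3}, $R$ embeds in a group $Q_2$ of type $\Fthree$. Let
$$Q_1 = Q_2 \times F(a',x') \times F(a'',y''),$$
where the last two factors are free of rank two. Embed $R$ in $Q_1$ by $a \mapsto a a' a''$, $x \mapsto xx'$, $y \mapsto yy''$. Then $\bar\theta$ extends to a homomorphism $\eta \colon Q_1 \to \overline T{}^\times$, which is trivial on the first factor and satisfies
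\begin{align*}
\eta(a') &= \mathrm{diag}(t\inv,1,1), & \eta(x') &= 1+E_{12},\\
\eta(a'') &= \mathrm{diag}(t,t,1), & \eta(y'') &= 1 + E_{23}.
\end{align*}
From now on we regard $Q_1$ and $Q_2$ as separate groups, each containing $R$. By Lemma~\ref{lem:F3} again, $Q_1 *_R Q_2$ embeds in a group $Q$ of type $\Fthree$. Inside $Q$ we have $Q_1 \cap Q_2 = R$.

Choose free groups $\Phi_1, \Phi_2, \Phi$ of finite rank mapping onto $Q_1, Q_2, Q$ respectively. We write $\pi$ for these maps, for $F \to R$, and for their extensions below. Lemma~\ref{lem:Rips} gives two finitely presented admissible groups:
\begin{itemize}
\item $B_2$, which retracts onto $F$ and maps onto $Q_2$ with finitely generated kernel;
\item $B$, which retracts onto $F * \Phi_1 * \Phi_2$ and maps onto $Q$ with finitely generated kernel.
\end{itemize}
The group $A = B_2 * \Phi_1 * \Phi$ maps onto $Q$, and is admissible by Lemma~\ref{lem:linear}. In $\Lambda = B \times A$, consider the subgroups
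$$L_0 = F \times F, \qquad L_1 = (F * \Phi_1) \times (F * \Phi_1), \qquad L_2 = (F * \Phi_2) \times B_2.$$
Using the given retractions and killing free factors, we obtain retractions $\rho_i \colon \Lambda \to L_i$ for $i=1,2$, with $\rho_1(L_2) = \rho_2(L_1) = L_0$. In particular $L_1 \cap L_2 = L_0$.

Let $P \leq \Lambda$ be the fibre product over $Q$, and let $P_i = P \cap L_i$. By the facts recalled above, $P$ and $P_2$ are finitely presented and $P_1$ is finitely generated. Moreover $P_0$ is generated by $(a,a)$, $(x,x)$, $(y,y)$ and the elements $g_e = (r_e, 1)$, $e \in \EE$.

We claim that
\begin{equation}\label{eq:cosets}
L_2 \cap P L_1 = P_2 L_0.
\end{equation}
Indeed, let $(g,g') \in L_2 \cap PL_1$. The element $\pi(g)\inv \pi(g')$ lies in $Q_2$. It also lies in $Q_1$, because it depends only on the coset $P(g,g')$. Hence it equals $\pi(f)$ for some $f \in F$, and then $(g,g')(1,f)\inv \in P_2$. The other inclusion is clear.

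\medskip\noindent\emph{Step 2: the groups $H$ and $K$.}
The group $\widehat\Lambda = \Lambda *_{L_1} (L_1 \times U)$ is admissible by Lemma~\ref{lem:linear}. It splits as $W \rtimes \Lambda$, where $W$ is the free product of the conjugates $gUg\inv$ indexed by $gL_1 \in \Lambda/L_1$. For a subgroup $S \leq \Lambda$, let $W(S)$ be the free product of those factors indexed by $SL_1/L_1$. Then
$$\la S, u \ra = W(S) \rtimes S \cong S *_{S \cap L_1} ((S \cap L_1) \times U).$$
Set $K_0 = \la P, u\ra$ and $D = \la P_2, u \ra$. The group $K_0 \cong P *_{P_1} (P_1 \times U)$ is finitely presented and admissible.

By \eqref{eq:cosets}, we have $W(P) \cap W(L_2) = W(P_2)$. Therefore
$$K_0 \cap \la L_2, u \ra = D.$$
Since $\rho_2(L_1) \leq L_1$, the map $\rho_2$ extends to a retraction $\widehat\Lambda \to \la L_2, u \ra$ fixing $u$. So $\la L_2, u\ra$ is closed in $\widehat\Lambda$, and $D$ is closed in $K_0$. Assertion (ii) now holds for $K = K_0 * \la s \ra$, where $s$ has infinite order. This group is admissible by Lemma~\ref{lem:linear}.

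Let
$$H = \la P_2, u \mid u^p,\ [(a,a),u],\ [(x,x),u],\ [(y,y),u] \ra,$$
and let $\iota$ be the automorphism which fixes $P_2$ and inverts $u$. We have $D \cong P_2 *_{P_0} (P_0 \times U)$. By the description of generators of $P_0$, the kernel of $H \to D$ is the normal closure of the $c_e = [g_e, u]$. Inverting $u$ also defines an automorphism of $D$, and (i) follows.

\medskip\noindent\emph{Step 3: the actions.}
Let $L_0$ act on $T$ by $(f,f')\xi = \theta(f)\, \xi\, \theta(f')\inv$, and let $\Lambda$ act on $T$ through $\rho_1\rho_2 \colon \Lambda \to L_0$. This action fixes $E_{13}$. The diagonal of $L_0$ fixes the identity matrix $1 \in T$. So we may extend the action of $P_2$ to $H$ by letting $u$ act as the translation by $1$. Then $c_e$ acts as the translation by $\theta(r_e) - 1 = t^e E_{13}$. The formula for $\iota(h)$ holds on generators, hence everywhere. This proves (iii).

Let $K$ act on $T$ through the retraction $K \to P \leq \Lambda$ which kills $u$ and $s$. Next, let $L_1$ act on $\overline T$ by $(g,g')\xi = \eta\pi(g)\, \xi\, \eta\pi(g')\inv$, and let $\Lambda$ act on $\overline T$ through $\rho_1$. The subgroup $P_1$ fixes $1 \in \overline T$. Hence the action of $P$ extends to $K$, with $u$ acting as the translation by $1$ and $s$ acting trivially. On $L_2$ we have $\rho_1 = \rho_1\rho_2$, and $\eta$ extends $\bar\theta$. Thus the projection $T \to \overline T$ is $P_2$-equivariant. This gives (iv) on the generators of $H$, hence on $H$.
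\end{proof}

\subsection*{Making the relations central}

We now take three commuting copies of $H$. Finitely many relations will force the three copies of each $c_e$ to generate the same subgroup, which is then central.

\begin{thm}\label{thm:centre}
For every recursively enumerable set $\EE \subseteq \NN$, there is a finitely presented group $G$, linear in characteristic $p$, with central elements $z_e$ $(e \in \EE)$ of order $p$ such that:
\begin{enumerate}
\item[(i)] some homomorphism $\Theta \colon G \to \GL_{17}(\FF_p(t))$ satisfies $\Theta(z_e) = 1 + t^e E_{1,17}$ for all $e \in \EE$;
\item[(ii)] the quotient of $G$ by $Z = \la z_e : e \in \EE \ra$ is acylindrically hyperbolic.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H$, $K$, $D$ and $\iota$ be as in Lemma~\ref{lem:closed}. Take copies $H_1, H_2, H_3$ of $H$ and copies $K_1, K_3$ of $K$. Subscripts indicate the copy in which an element is taken. For $i \in \{1,3\}$, put $i' = 4-i$. Define $G$ as the quotient of
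$$(H_1 \times H_2 \times H_3) * K_1 * K_3$$
by the relations
\begin{equation}\label{eq:G}
\bar h_i = h_i\, \iota(h)_2 \quad (h \in H), \qquad\qquad [K_i, H_{i'}] = 1,
\end{equation}
for $i = 1,3$. Here $\bar h_i \in K_i$. It is enough to impose these relations on generators, so $G$ is finitely presented.

Taking $h = c_e$ in \eqref{eq:G}, we see that
$$z_e := (c_e)_1 = \iota(c_e)_2\inv = (c_e)_3.$$
As an element of $H_1$, the element $z_e$ commutes with $H_2$, $H_3$ and $K_3$. As an element of $H_3$, it commutes with $H_1$ and $K_1$. So $z_e$ is central. In the image of $H_1$ we have $g_e u g_e\inv = z_e u$, whence $z_e^p = 1$.

\medskip\noindent\emph{The representation $\Theta$.}
Let $V$ be the quotient of $T \oplus T \oplus T$ obtained by identifying the three copies of $E_{13}$ to a single vector $\varepsilon$. It has dimension $16$. Let $H_j$ act affinely on the $j$-th summand, as in Lemma~\ref{lem:closed}(iii). These actions commute and descend to $V$.

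For $i \in \{1,3\}$, consider the linear map
$$T \oplus \overline T \oplus T \to V, \qquad (\xi, \bar\zeta, \xi') \mapsto \xi_2 + \zeta_i - \zeta_2 + \xi'_{i'},$$
where $\zeta \in T$ is any lift of $\bar\zeta$. It is well defined and onto, and its kernel is spanned by $(E_{13}, 0, -E_{13})$. Let $K_i$ act on the first two summands as in Lemma~\ref{lem:closed}(iv), and trivially on the third. This action descends to $V$. It commutes with $H_{i'}$, which acts on the third summand only. In these coordinates, both $\bar h_i$ and $h_i\,\iota(h)_2$ act by
$$(\xi, \bar\zeta, \xi') \mapsto \big(\lambda(h)\xi,\ \overline{\lambda(h)\zeta + b(h)},\ \xi'\big).$$
Thus the relations \eqref{eq:G} hold, and $G$ acts affinely on $V$. The element $z_e$ is the translation by $t^e \varepsilon$. Homogeneous coordinates in a basis beginning with $\varepsilon$ give (i).

The $t^e$ are linearly independent over $\FF_p$. Hence each $z_e$ has order $p$, and $\Theta$ is injective on $Z$. So $G$ embeds in $\overline G \times \GL_{17}(\FF_p(t))$, where $\overline G = G/Z$. It remains to show that $\overline G$ is linear in characteristic $p$ and acylindrically hyperbolic.

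\medskip\noindent\emph{Linearity of $\overline G$.}
By Lemma~\ref{lem:closed}(i), killing $Z$ amounts to replacing each $H_j$ by $D$. We identify the second copy with $D$ by means of $\iota$. Then
\begin{equation}\label{eq:tree}
\overline G = (K_1 \times D) *_{\Delta_1} D^3 *_{\Delta_3} (D \times K_3),
\end{equation}
where
$$\Delta_1 = \{(d,d,d') : d, d' \in D\}, \qquad \Delta_3 = \{(d',d,d) : d,d' \in D\}.$$
These are identified with $D \times D$ in the outer factors by $(d,d,d') \mapsto (d,d')$ and $(d',d,d) \mapsto (d',d)$ respectively.

Since $D$ is closed in $K$, the subgroups
$$S_1 = \{(d,d,k) : d \in D,\ k \in K\}, \qquad S_3 = \{(k,d,d) : d \in D,\ k \in K\}$$
are closed in $K^3$. Two applications of Lemma~\ref{lem:linear} show that the multiple HNN extension
$$M = \la K^3, \tau_1, \tau_3 \mid [\tau_1, S_1] = [\tau_3, S_3] = 1 \ra$$
is admissible. Define $\overline G \to M$ as the inclusion on $D^3$, as $k \mapsto \tau_1 (k,k,1) \tau_1\inv$ on $K_1$, and as $k \mapsto \tau_3 (1,k,k) \tau_3\inv$ on $K_3$. This respects the relations of \eqref{eq:tree}.

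An element of $\overline G \setminus D^3$ can be written $w_0 k_1 w_1 \cdots k_r w_r$ with $r \geq 1$, $w_j \in D^3$ and $k_j \in K_{i_j}$. If $r$ is minimal, then $k_j \notin D$ for all $j$, and $w_j \notin \Delta_{i_j}$ whenever $0<j<r$ and $i_j = i_{j+1}$. Since $D^3 \cap S_i = \Delta_i$, the image of this expression in $M$ is a reduced word with $2r$ stable letters. It is non-trivial by Britton's lemma. Thus $\overline G$ embeds in $M$.

\medskip\noindent\emph{Acylindrical hyperbolicity of $\overline G$.}
Let $s_3 \in K_3$ be the element from Lemma~\ref{lem:closed}(ii). It lies outside $\Delta_3$, so the normal form in $D^3 *_{\Delta_3} (D \times K_3)$ gives
$$D^3 \cap s_3 D^3 s_3\inv = \Delta_3 \cap s_3 \Delta_3 s_3\inv = D \times 1 \times 1.$$
The last group meets $\Delta_1$ trivially. Hence $\Delta_1 \cap s_3 \Delta_1 s_3\inv = 1$.

By \cite[Corollary~2.2]{MO}, a non-trivial amalgam whose edge group has finite intersection with one of its conjugates is virtually cyclic or acylindrically hyperbolic. This applies to the splitting of $\overline G$ over $\Delta_1$. Since $\overline G$ contains $K_0 * \ZZ$ with $K_0$ non-trivial, it is not virtually cyclic, and (ii) follows.
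\end{proof}

\subsection*{Asymptotic cones}

Let $G$ be a group with a word length $|\cdot|$, let $(d_n)$ be a sequence tending to infinity and let $\omega$ be a non-principal ultrafilter. We write $\Con^\omega(G, (d_n))$ for the ultralimit of the spaces $(G, \dist/d_n)$ based at the identity. It is a geodesic metric space. A \textbf{cut-point} is a point whose complement is disconnected.

The effect of central elements on cut-points was studied in \cite{DS, OOS}. The following elementary version suffices here.

\begin{lem}\label{lem:displacement}
Let $X$ be a geodesic metric space. Suppose that $X$ has an isometry $z$ of finite order with $\dist(x, zx) = 1$ for all $x \in X$. Then $X$ has no cut-point.
\end{lem}

\begin{proof}
Suppose that $c$ is a cut-point, and let $V$ be a component of $X \setminus \{c\}$. Then $V \cup \{c\}$ is connected, and $zV$ is a component of $X \setminus \{zc\}$.

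Assume that $V$ contains neither $zc$ nor $z\inv c$. The connected set $V \cup \{c\}$ then avoids $zc$ and contains the point $c \notin zV$, so it is disjoint from $zV$. For $x \in V$, a geodesic from $x$ to $zx$ must pass through $c$, and afterwards through $zc$. This gives $\dist(x,zx) > \dist(c,zc)$, a contradiction.

So every component contains $zc$ or $z\inv c$. As there are at least two components, the component $V$ of $zc$ does not contain $z\inv c$. The connected set $zV \cup \{zc\}$ thus avoids $c$ and meets $V$, so it lies in $V$. Since $zc \notin zV$, we obtain $zV \subsetneq V$. This is impossible for an isometry of finite order.
\end{proof}

Theorem~\ref{thm:main} is contained in the following statement.

\begin{thm}\label{thm:cones}
Let $G$ be the group given by Theorem~\ref{thm:centre} for the set
$$\EE = \{2^{(p+1)^n} : n \geq 1\}.$$
There are sequences $(d_n)$ and $(d'_n)$ such that, for every non-principal ultrafilter $\omega$, the cone $\Con^\omega(G, (d_n))$ has cut-points and the cone $\Con^\omega(G, (d'_n))$ has none.
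\end{thm}

\begin{proof}
Fix a finite symmetric generating set of $G$, and equip $\overline G = G/Z$ with its image. Enumerate $\EE$ as $e_1 < e_2 < \cdots$.

Put $d'_n = |z_{e_n}|$. This tends to infinity because the $z_e$ are distinct. Left multiplication by the sequence $(z_{e_n})$ is an isometry of $\Con^\omega(G,(d'_n))$ of order $p$. It moves every point by exactly $1$, since the $z_e$ are central. By Lemma~\ref{lem:displacement}, this cone has no cut-point.

To find $(d_n)$, we count central elements. Define the degree of a rational function by $\deg(f/g) = \deg f - \deg g$, and the degree of a matrix as the largest degree of its entries. The degree of a product of matrices is at most the sum of their degrees. So there is $N \geq 1$ such that $\deg \Theta(g) \leq N|g|$ for all $g \in G$. By Theorem~\ref{thm:centre}(i), an element of $Z$ of length at most $r$ is therefore a product of powers of those $z_e$ with $e \leq Nr$. For large $r$, the number of such elements is at most
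$$p^{\log_{p+1} \log_2 (Nr)} = (\log_2 (Nr))^{\log_{p+1} p} = o(\log r).$$
Let $\ell_1 < \ell_2 < \cdots$ be the lengths of the non-trivial elements of $Z$. If the ratios $\ell_{j+1}/\ell_j$ were bounded, the number of $\ell_j \leq r$ would be at least a positive multiple of $\log r$. Hence there are indices $j_1 < j_2 < \cdots$ with $\ell_{j_n+1} \geq n^2 \ell_{j_n}$. Put $d_n = n \ell_{j_n}$. No element of $Z$ has length strictly between $d_n/n$ and $n d_n$.

Let now $g \in G$ satisfy $|g| < n d_n/2$, and let $\bar g$ be its image in $\overline G$. Choose $z \in Z$ with $|gz| = |\bar g|$. Then $|z| \leq 2|g| < n d_n$, so that $|z| \leq d_n/n$. Consequently
$$|\bar g| \leq |g| \leq |\bar g| + d_n/n.$$
It follows that the natural surjection
$$\Con^\omega(G,(d_n)) \to \Con^\omega(\overline G, (d_n))$$
is an isometry. The group $\overline G$ is finitely generated and acylindrically hyperbolic. By Sisto's theorem \cite{Sisto}, it contains a Morse element, and all its asymptotic cones have cut-points. Hence so does $\Con^\omega(G,(d_n))$.
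\end{proof}

\end{document}
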